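\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{\textsc{\Large A short proof of well-posedness and blow-up for the\\ degenerate Kolmogorov model of turbulence in 1-D}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Fanelli and Granero-Belinch\'on proved that the one-dimensional Kolmogorov two-equation model is locally well-posed in $H^m$, $m\geq2$, even if the turbulent kinetic energy vanishes, and that its solutions may blow up. We give a short proof of these results. One Leibniz identity yields the energy estimate for all the unknowns and all $m$ at once, and two algebraic identities yield uniqueness. The argument also sharpens the continuation criterion and removes the symmetry assumptions from the blow-up theorem. The constant in the original lifespan bound must depend on the minimum of the initial frequency: we show this by an example, and prove the bound with an explicit dependence.
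}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35K65, 76F60, 35B44 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Kolmogorov two-equation model; degenerate diffusion; double commutator; local well-posedness; blow-up.}

\section{Introduction}

Kolmogorov's model \cite{Kolm} describes a turbulent flow through a mean velocity $u$, a mean frequency $\om>0$ of the fluctuations and a mean turbulent kinetic energy $k\geq0$. The three quantities are transported by $u$ and diffused at a rate proportional to $k/\om$. The one-dimensional version of the model, introduced in \cite{FGB}, is
\begin{equation}\label{eq:kolm}
\left\{\begin{array}{l}
\p_tu+u\,\p_xu-\nu\,\p_x\Big(\dfrac k\om\,\p_xu\Big)=0\\[2ex]
\p_t\om+u\,\p_x\om-\al_1\,\p_x\Big(\dfrac k\om\,\p_x\om\Big)=-\al_2\,\om^2\\[2ex]
\p_tk+u\,\p_xk-\al_3\,\p_x\Big(\dfrac k\om\,\p_xk\Big)=-k\,\om+\al_4\,\dfrac k\om\,|\p_xu|^2\,.
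\end{array}\right.
\end{equation}
Here $x\in\Omega:=\R/2\pi\Z$, the parameters $\nu,\al_1,\dots,\al_4$ are positive, and the initial datum is $(u_0,\om_0,k_0)$. The equations are understood in the sense of distributions. The difficulty is that all three lose their parabolic character where $k=0$.

\subsection*{Previous mathematical results}

For the incompressible model in three dimensions, with $k_0$ bounded away from zero, global weak solutions are due to Mielke and Naumann \cite{MN}, and local strong solutions to Kosewski and Kubica \cite{KK}. Bul\'i\v{c}ek and M\'alek \cite{BM} built weak solutions when $k_0>0$ and $\log k_0\in L^1$. Mielke \cite{Mie} allowed the energy to vanish in a class of reduced systems.

The degenerate problem \eqref{eq:kolm} was solved by Fanelli and Granero-Belinch\'on \cite{FGB}; see also \cite{FGB2} for related models. They found that the right unknown is $\sqrt k$, and that the degenerate dissipation suffices to close an energy estimate. Their proof is written for $m=2$. It differentiates the three equations twice, estimates the resulting twenty-five terms, and takes its approximate solutions from the non-degenerate theory of \cite{KK}. Cuvillier, Fanelli and Salguero \cite{CFS} then treated the incompressible model in $H^s$, $s>1+d/2$, $d\geq2$. They use paradifferential calculus and a commutator decomposition which places a factor $\sqrt{k/\om}$ in front of the highest derivatives. Their continuation criterion involves second derivatives of the solution.

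\subsection*{Contents of the paper and main results}

We keep from \cite{FGB} the unknown $\sqrt k$ and the energy method, and from \cite{FGB,CFS} the aim of isolating the factor $\s=\sqrt{k/\om}$. The simplification comes from never expanding this factor.

\paragraph{The idea on a model operator.} Consider $\p_x(\s^2\p_xv)$, for which the dissipation controls only $\s\,\p_x^{m+1}v$. One has
\begin{equation}\label{eq:idea}
\p_x^m\,\s^2\;=\;\s^2\,\p_x^m\;+\;2\,\s\,[\p_x^m,\s]\;+\;\big[[\p_x^m,\s],\s\big]\,.
\end{equation}
The first term gives the dissipation. The second carries a factor $\s$, so it can be paired with the dissipation. The third has order $m-2$, so it can afford one more derivative. This is the whole $H^m$ estimate, and it is good enough to let a plain Galerkin scheme converge. For differences of solutions, \eqref{eq:idea} is replaced by the pointwise identities \eqref{eq:id1} and \eqref{eq:id2}. No Littlewood--Paley theory and no earlier existence result are needed.

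The tools themselves are classical. Double commutators as in \eqref{eq:idea} are familiar from localisation formulas for second order operators, and \eqref{eq:id1} is a form of Picone's identity. Weighted energy estimates for degenerate equations go back to Ole\u{\i}nik (see \cite{OR}), and a similar structure is used for compressible flows with degenerate viscosity (see \cite{XZ}).

\paragraph{Local well-posedness.} Let $\mc L_T$ be the space of functions $f\in C([0,T];L^2(\Omega))$ such that $\p_xf\in L^\infty([0,T]\times\Omega)$. By interpolation, these functions are continuous on $[0,T]\times\Omega$. The uniqueness class of \cite{FGB} can therefore be written as
\[
\X_T:=\big\{(u,\om,k)\ \big|\ u,\ \om,\ \sqrt k\in\mc L_T\,,\quad \min\om>0\,,\quad k\geq0\big\}\,.
\]

\begin{thm}\label{t:local}
Let $m\geq2$ be an integer. Assume that $k_0\geq0$, that $u_0,\om_0,\sqrt{k_0}\in H^m(\Omega)$ and that $\om_*:=\min\om_0>0$. Then there exist $T^*\in\,]0,+\infty]$ and a solution $(u,\om,k)$ of \eqref{eq:kolm} on $[0,T^*[\,\times\Omega$ with this datum such that, for every $T<T^*$:
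\begin{enumerate}[(a)]
\item $k\geq0$ and $\min\om>0$ on $[0,T]\times\Omega$;
\item $u,\om,\sqrt k$ belong to $L^\infty([0,T];H^m)$, and to $C([0,T];H^s)$ for all $s<m$;
\item $\sqrt{k/\om}\;\p_x^{m+1}(u,\om,\sqrt k)$ belongs to $L^2([0,T];L^2)$;
\item $(u,\om,k)$ is the only solution in $\X_T$ with this datum.
\end{enumerate}
The time $T^*$ is the lifespan of the solution. Setting $\mc E_0:=\|(u_0,\om_0,\sqrt{k_0})\|_{H^2}^2$, one has
\begin{equation}\label{est:T}
T^*\,\geq\,C\,\om_*^3\,/\,\mc E_0^2\,,\qquad C=C(\nu,\al_1,\dots,\al_4)>0\,.
\end{equation}
Finally, if $T^*<+\infty$, then
\begin{equation}\label{eq:crit}
\int_0^{T^*}\big\|\big(\p_xu,\p_x\om,\p_x\sqrt k\big)\big\|_{L^\infty}^2\,dt\,=\,+\infty\,.
\end{equation}
\end{thm}

\begin{rmk}\label{r:compare}
This is Theorem 1.1 of \cite{FGB}, with two differences.

First, the lifespan bound is stated there as $T^*\geq\min\big\{1,\,C/\max\{1,\mc E_0\}^2\big\}$, with $C$ depending only on $\nu,\al_1,\dots,\al_4$. Estimate \eqref{est:T} gives this inequality as stated when $\om_*\geq1$, and with $C\om_*^3$ in place of $C$ in general. Some dependence on $\om_*$ is unavoidable: without it the inequality is false, as we show in Appendix \ref{app}. (The corresponding constant in \cite{CFS} does depend on the bounds for $\om_0$.)

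Second, the criterion of \cite{FGB} has an extra factor $1+\|\sqrt k\|_{L^\infty}^2$ in the integral, so it follows from \eqref{eq:crit}. By (b), both integrals converge on $[0,T]$ when $T<T^*$. Hence a finite time $T\leq T^*$ is the blow-up time if and only if either integral diverges on $[0,T[\,$. We read the ``if and only if'' of \cite{FGB} in this usual sense, which is the one proved there. Nothing is claimed about the integral over $[0,+\infty[$ for a global solution.
\end{rmk}

\paragraph{Singularity formation.} The second result of \cite{FGB} is that some smooth data lead to blow-up. It is proved there for $H^3$ data with $u_0$ odd and $\om_0,k_0$ even. The next statement needs neither symmetry nor extra regularity.

\begin{thm}\label{t:blow}
In the setting of Theorem \ref{t:local}, assume that $k_0(x_0)=0$ and $u_0'(x_0)<0$ at some point $x_0$. Then $T^*\leq t_0:=-1/u_0'(x_0)$, and
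\[
\p_xu\big(t,\,x_0+t\,u_0(x_0)\big)\,=\,-\,\frac1{t_0-t}\qquad\text{for all }\ t<T^*\,.
\]
\end{thm}

For instance, the smooth datum $\big(-\sin x,\,1,\,(1-\cos x)^2\big)$ has $T^*\leq1$.

\subsubsection*{Organisation of the paper}

Section \ref{s:tools} recalls a product estimate and a chain rule. Section \ref{s:apriori} contains the \textsl{a priori} estimates, and Section \ref{s:proof} the proofs of the two theorems. Appendix \ref{app} gives the example announced in Remark \ref{r:compare}.

\section{Calculus tools on the torus}\label{s:tools}

From now on $\p=\p_x$. We use the equivalent norm $\|f\|_{H^m}^2=\|f\|_{L^2}^2+\|\p^mf\|_{L^2}^2$ and its scalar product. Unless otherwise stated, the constants implied by $\lesssim$ depend only on the number of derivatives involved and on $\nu,\al_1,\dots,\al_4$.

We recall the Gagliardo--Nirenberg inequality \cite{Nir}: for periodic $f$, $\ell\geq1$ and $0\leq j\leq\ell$,
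\[
\|\p^jf\|_{L^{2\ell/j}}\lesssim\|f\|_{L^\infty}^{1-j/\ell}\,\|\p^\ell f\|_{L^2}^{j/\ell}\,.
\]
Call \emph{expression of order $\ell$ in $(f_1,\dots,f_n)$} a linear combination, with constant coefficients, of products $\p^{j_1}f_1\cdots\p^{j_n}f_n$ such that $j_1+\dots+j_n=\ell$. By the H\"older and Young inequalities, any such expression $E$ satisfies Moser's estimate
\begin{equation}\label{est:moser}
\|E\|_{L^2}\,\lesssim\,\sum_{i=1}^n\|\p^\ell f_i\|_{L^2}\prod_{j\neq i}\|f_j\|_{L^\infty}\,.
\end{equation}

\begin{lemma}\label{l:rho}
Let $m\geq2$, let $\om>0$ be smooth and set $\rho=\om^{-1/2}$. Then $\|\p^m\rho\|_{L^2}\lesssim K_m\|\p^m\om\|_{L^2}$, where
\[
K_2:=\|\rho\|_{L^\infty}^3\,,\qquad K_m:=\|\rho\|_{L^\infty}^{2m+1}\,\|\om\|_{L^\infty}^{m-1}\quad\text{for }m\geq3\,.
\]
\end{lemma}

\begin{proof}
The function $\p^m\rho$ is a sum over $1\leq n\leq m$ of $\rho^{2n+1}$ times an expression of order $m$ in $n$ copies of $\om$. For $m\geq3$, apply \eqref{est:moser} and $\|\rho\|_{L^\infty}^2\|\om\|_{L^\infty}\geq1$. For $m=2$, we have $\p^2\rho=-\frac12\rho^3\p^2\om+\frac34\rho\,(\p\om/\om)^2$. The identity $\int\p\big((\p\om/\om)^3\big)\,dx=0$ reads $\int(\p\om/\om)^4\,dx=\int(\p\om/\om)^2\,\p^2\om/\om\,dx$, whence $\|(\p\om/\om)^2\|_{L^2}\leq\|\rho^2\p^2\om\|_{L^2}$.
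\end{proof}

Next, given $u,\s\in\mc L_T$ and $\kappa>0$, set
\[
L_\kappa f:=\p_tf+u\,\p f-\kappa\,\p(\s^2\p f)\,.
\]

\begin{lemma}\label{l:chain}
Let $f\in\mc L_T$ be such that $L_\kappa f\in L^\infty([0,T]\times\Omega)$.
\begin{enumerate}[(i)]
\item If $\Phi$ is $C^2$ near the range of $f$, then $L_\kappa\Phi(f)=\Phi'(f)\,L_\kappa f-\kappa\,\s^2\,\Phi''(f)\,(\p f)^2$.
\item If $f(0)\leq M$ and $L_\kappa f\leq0$ almost everywhere on $\{f>M\}$, then $f\leq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\p_tf\in L^\infty_t H^{-1}$. So the mollification $f_\veps$ of $f$ in $x$ is Lipschitz in $(t,x)$, and $\p_t\Phi(f_\veps)=\Phi'(f_\veps)\p_tf_\veps$. For a test function $\varphi$, we have $\Phi'(f_\veps)\varphi\to\Phi'(f)\varphi$ in $L^2_tH^1$, while $\p_tf_\veps\to\p_tf$ in $L^2_tH^{-1}$. Hence $\langle\p_t\Phi(f),\varphi\rangle=\langle\p_tf,\Phi'(f)\varphi\rangle$, and (i) follows on inserting the expression of $\p_tf$.

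For (ii), take $\Phi(s)=(s-M)_+^3$. Then $L_\kappa\Phi(f)\leq0$, so $\frac d{dt}\int\Phi(f)\,dx\leq\|\p u\|_{L^\infty}\int\Phi(f)\,dx$. By Gr\"onwall's lemma, $\Phi(f)\equiv0$.
\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

\subsection{The system in vector form}

For $V=(u,\om,\bt)$ with $\om>0$, we set
\[
\rho:=\om^{-1/2}\,,\qquad\s:=\bt\,\rho\,,\qquad A:=\operatorname{diag}(\nu,\al_1,\al_3)\,,\qquad c:=\min\{\nu,\al_1,\al_3\}\,.
\]
We shall solve the system
\begin{equation}\label{eq:V}
\p_tV\,=\,\mc N(V)\,:=\,A\,\p(\s^2\p V)-u\,\p V+\s\,G+F\,,
\end{equation}
where
\[
G:=\Big(0,\ 0,\ \tfrac{\al_4}2\,\rho\,(\p u)^2+\al_3\,\rho\,(\p\bt)^2\Big)\,,\qquad F:=-\Big(0,\ \al_2\,\om^2,\ \tfrac12\,\bt\,\om\Big)\,.
\]
No sign condition on $\bt$ is needed to write \eqref{eq:V}. The equivalence with \eqref{eq:kolm} is obtained, as in \cite{FGB}, by regularising the square root.

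\begin{lemma}\label{l:equiv}
Let $(u,\om,k)\in\X_T$. It solves \eqref{eq:kolm} if and only if $V=(u,\om,\sqrt k)$ solves \eqref{eq:V}.
\end{lemma}

\begin{proof}
Only the third equations differ. Set $\bt=\sqrt k$. If $V$ solves \eqref{eq:V}, Lemma \ref{l:chain}(i) with $\Phi(s)=s^2$ gives the equation for $k$. Conversely, apply that lemma to $k\in\mc L_T$ and $\Phi(s)=\sqrt{s+\veps}$. With $\bt_\veps=\sqrt{k+\veps}$ and $\theta=\bt/\bt_\veps\in[0,1]$, we find
\[
L_{\al_3}\bt_\veps\,=\,\theta\,\Big(\tfrac{\al_4}2\,\s\rho\,(\p u)^2-\tfrac12\,\bt\,\om\Big)+\theta^3\,\al_3\,\s\rho\,(\p\bt)^2\,.
\]
Let $\veps\to0$. Since $\bt_\veps\to\bt$ uniformly and $\p\bt_\veps=\theta\,\p\bt$ is bounded, the left-hand side tends to $L_{\al_3}\bt$ in the sense of distributions. On the right, $\theta\to1$ where $\bt>0$, and every term vanishes where $\bt=0$. Dominated convergence gives the third equation of \eqref{eq:V}.
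\end{proof}

\subsection{Pointwise bounds}

Bounds of the following kind on $\om$ were first obtained in \cite{MN}.

\begin{lemma}\label{l:point}
Let $V\in\mc L_T^3$ solve \eqref{eq:V}, with $\om>0$ and $\bt_0:=\bt(0)\geq0$. Set $h(t):=(\al_3+\al_4)\|\rho\,\p V(t)\|_{L^\infty}^2$. Then
\[
|u|\leq\|u_0\|_{L^\infty}\,,\qquad\om\leq\|\om_0\|_{L^\infty}\,,\qquad\frac1\om\leq\frac1{\om_*}+\al_2\,t\,,\qquad0\leq\bt\leq\|\bt_0\|_{L^\infty}\,e^{\int_0^th}\,.
\]
\end{lemma}

\begin{proof}
We have $L_\nu(\pm u)=0$ and $L_{\al_1}\om\leq0$. By Lemma \ref{l:chain}(i), also $L_{\al_1}(1/\om-\al_2t)\leq0$. Finally $L_{\al_3}\bt=g\,\bt$ with $g$ bounded and $g\leq h$, so the functions $f=\pm\bt\,e^{-\int_0^th}$ satisfy $L_{\al_3}f=(g-h)f\leq0$ on $\{f>0\}$. In each case, apply Lemma \ref{l:chain}(ii).
\end{proof}

\subsection{The energy estimate}

The next inequality is the core of the paper. It concerns an arbitrary function $V$, not a solution, so it applies directly to Galerkin approximations.

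\begin{prop}\label{p:energy}
Let $m\geq2$ and let $V$ be smooth on $\Omega$, with $\om>0$. Set $a:=\|(V,\rho)\|_{L^\infty}$ and $b:=\|\p(V,\rho)\|_{L^\infty}$. Then
\[
2\,\big(\mc N(V),V\big)_{H^m}+c\,\|\s\,\p^{m+1}V\|_{L^2}^2\,\leq\,\Lambda_m(V)\,\|V\|_{H^m}^2\,,
\]
where $\Lambda_m(V):=C_m\,(1+K_m^2)\,(1+a^2)\,(1+b^2)$ and $C_m$ depends only on $m,\nu,\al_1,\dots,\al_4$.
\end{prop}

\begin{proof}
Set $Z:=\p^mV$ and $Y:=\|\p^m(V,\rho)\|_{L^2}$. By Lemma \ref{l:rho}, $Y\lesssim(1+K_m)\|Z\|_{L^2}$. Up to constants, we have the following bounds:
\[
\begin{array}{c|ccc}
f&\quad\p V\quad&\quad\p\s\ \text{ and }\ \rho\,\p V\quad&\quad G\quad\\[0.5ex]\hline
\|f\|_{L^\infty}&b&ab&ab^2\rule{0pt}{2.8ex}\\[0.5ex]
\|\p^{m-1}f\|_{L^2}&Y&aY&abY
\end{array}
\]
The second column follows from \eqref{est:moser} with $\ell=m$. The third follows from the first two and \eqref{est:moser} with $\ell=m-1$, because $G$ is bilinear in $(\rho\,\p V,\p V)$.

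Now expand $\p^m(\s\cdot\s\cdot\p V)$ by Leibniz's rule, and sort the terms according to whether none, one or both of the factors $\s$ are differentiated. This is \eqref{eq:idea}:
\[
\p^m(\s^2\p V)=\s^2\,\p Z+2\,\s\,P+Q\,,
\]
\[
P:=\sum_{i=1}^m\binom mi\,\p^i\s\;\p^{m-i+1}V\,,\qquad
Q:=\sum_{\substack{i,j\geq1\\ i+j\leq m}}\frac{m!\;\p^i\s\;\p^j\s\;\p^{m-i-j+1}V}{i!\,j!\,(m-i-j)!}\,.
\]
Writing also $\p^{m-1}(\s G)=\s\,\p^{m-1}G+[\p^{m-1},\s]G$, we obtain
\begin{equation}\label{eq:Z}
\p^m\mc N(V)\,=\,A\,\p(\s^2\p Z)-u\,\p Z+\p(\s R)+S\,,
\end{equation}
where
\[
R:=2AP+\p^{m-1}G\,,\qquad S:=A\,\p Q+\p\big([\p^{m-1},\s]G\big)-[\p^m,u]\,\p V+\p^mF\,.
\]
The four quantities $P$, $\p Q$, $\p([\p^{m-1},\s]G)$ and $[\p^m,u]\p V$ are expressions of order $m-1$ in $(\p\s,\p V)$, $(\p\s,\p\s,\p V)$, $(\p\s,G)$ and $(\p u,\p V)$ respectively. Moreover, $F$ is quadratic in $V$. So \eqref{est:moser} and the table give
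\[
\|R\|_{L^2}\lesssim ab\,Y\,,\qquad\|S\|_{L^2}\lesssim(a^2b^2+a+b)\,Y\,.
\]
Multiply \eqref{eq:Z} by $Z$ and integrate by parts:
\begin{align*}
\int_\Omega\p^m\mc N(V)\cdot Z\,dx&\leq-c\,\|\s\p Z\|_{L^2}^2+\tfrac b2\,\|Z\|_{L^2}^2+\|R\|_{L^2}\|\s\p Z\|_{L^2}+\|S\|_{L^2}\|Z\|_{L^2}\\
&\leq-\tfrac c2\,\|\s\p Z\|_{L^2}^2+C\,(a^2b^2+a+b)\,Y^2\,.
\end{align*}
At order zero, $|\s G|+|F|\lesssim(a^2b^2+a)|V|$, so that $\int_\Omega\mc N(V)\cdot V\,dx\leq C(a^2b^2+a+b)\|V\|_{L^2}^2$. Adding the two inequalities ends the proof.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of the local existence}\label{ss:exist}

Let $V_0=(u_0,\om_0,\sqrt{k_0})$, and let $\Pi_n$ be the orthogonal projection onto the trigonometric polynomials of degree at most $n$. For $n$ large, $\Pi_n\om_0\geq3\om_*/4$. We solve the ordinary differential equation
\[
\p_tV_n=\Pi_n\,\mc N(V_n)\,,\qquad V_n(0)=\Pi_nV_0
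\]
in the open subset $\{\min\om>0\}$ of the range of $\Pi_n$. Since $\Pi_n$ is self-adjoint and commutes with $\p$, Proposition \ref{p:energy} gives
\begin{equation}\label{est:n}
\frac d{dt}\|V_n\|_{H^\ell}^2+c\,\|\s_n\,\p^{\ell+1}V_n\|_{L^2}^2\leq\Lambda_\ell(V_n)\,\|V_n\|_{H^\ell}^2\,,\qquad\ell\in\{2,m\}\,.
\end{equation}
As long as $\|V_n\|_{H^m}\leq2\|V_0\|_{H^m}$ and $\om_n\geq\om_*/2$, we have $\Lambda_m(V_n)+\|\p_tV_n\|_{L^2}\leq M$, where $M$ depends only on upper bounds for $\|V_0\|_{H^m}$ and $1/\om_*$. Then, by \eqref{est:n} and $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$,
\[
\|V_n(t)\|_{H^m}^2\leq e^{Mt}\|V_0\|_{H^m}^2\,,\qquad\|V_n(t)-V_n(0)\|_{L^\infty}^2\lesssim M\,t\,\|V_0\|_{H^m}\,.
\]
By continuity, $V_n$ exists and satisfies the two conditions on an interval $[0,T]$, where $T>0$ depends only on the same upper bounds.

The sequence $(V_n)$ is bounded in $H^m$ and uniformly Lipschitz in time with values in $L^2$. By the Ascoli--Arzel\`a theorem, a subsequence converges to some $V$ in $C([0,T];H^s)$ for all $s<m$, hence in $C([0,T];C^1)$. It follows that $\Pi_n\mc N(V_n)\to\mc N(V)$ in $C([0,T];H^{-1})$, so $V$ solves \eqref{eq:V}. It also follows that $\Lambda_\ell(V_n)\to\Lambda_\ell(V)$ uniformly. By \eqref{est:n} and weak lower semicontinuity,
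\begin{equation}\label{est:V}
\|V(t)\|_{H^\ell}^2\,\leq\,\|V_0\|_{H^\ell}^2\,\exp\Big(\int_0^t\Lambda_\ell(V)\,d\tau\Big)\,,\qquad\ell\in\{2,m\}\,.
\end{equation}
Again by \eqref{est:n}, the functions $\s_n\p^{m+1}V_n=\p(\s_n\p^mV_n)-\p\s_n\,\p^mV_n$ are bounded in $L^2([0,T];L^2)$. They converge to $\s\,\p^{m+1}V$ in the sense of distributions, so this limit lies in the same space. Finally, $\bt\geq0$ by Lemma \ref{l:point}. By Lemma \ref{l:equiv}, $(u,\om,\bt^2)$ solves \eqref{eq:kolm}, and it satisfies (a), (b) and (c).

We now restart the construction from $V(T)$, and so on. This produces a solution on an interval $[0,T^*[\,$, and \eqref{est:V} holds on the whole interval by concatenation. If $T^*$ is finite, the time steps tend to zero, and therefore
\begin{equation}\label{eq:alt}
\sup_{t<T^*}\Big(\|V(t)\|_{H^m}+\|1/\om(t)\|_{L^\infty}\Big)=+\infty\,.
\end{equation}

\subsection{Uniqueness of solutions}

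For real numbers $\s_1,\s_2,p_1,p_2$ and $q:=\s_1p_1-\s_2p_2$, one checks by expanding that
\begin{align}
(\s_1^2p_1-\s_2^2p_2)\,(p_1-p_2)&=q^2-(\s_1-\s_2)^2\,p_1p_2\,,\label{eq:id1}\\
\s_1p_1^2-\s_2p_2^2&=q\,(p_1+p_2)-(\s_1-\s_2)\,p_1p_2\,.\label{eq:id2}
\end{align}
Take two solutions in $\X_T$. By Lemma \ref{l:equiv}, they give two solutions $V_1,V_2\in\mc L_T^3$ of \eqref{eq:V}. Set
\[
W:=V_1-V_2\,,\qquad q:=\s_1\,\p V_1-\s_2\,\p V_2\,.
\]
In this subsection, constants may depend on the $L^\infty$ norms of $V_j$, $\p V_j$ and $1/\om_j$. In particular $|\rho_1-\rho_2|+|\s_1-\s_2|+|F_1-F_2|\leq C|W|$. Applied to each component, \eqref{eq:id1} and \eqref{eq:id2} yield
\[
A\big(\s_1^2\p V_1-\s_2^2\p V_2\big)\cdot\p W\geq c\,|q|^2-C\,|W|^2\,,\qquad|\s_1G_1-\s_2G_2|\leq C\big(|q|+|W|\big)\,.
\]
The transport terms contribute
\[
\int_\Omega(u_1\p V_1-u_2\p V_2)\cdot W\,dx=\int_\Omega\Big((u_1-u_2)\,\p V_2\cdot W-\tfrac12\,\p u_1\,|W|^2\Big)\,dx\,.
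\]
Since $W\in L^2_tH^1$ and $\p_tW\in L^2_tH^{-1}$, we may test the difference of the equations against $W$. This gives
\[
\frac12\,\frac d{dt}\|W\|_{L^2}^2\leq-c\,\|q\|_{L^2}^2+C\,\|q\|_{L^2}\|W\|_{L^2}+C\,\|W\|_{L^2}^2\leq C'\,\|W\|_{L^2}^2\,.
\]
So $W(0)=0$ implies $W\equiv0$, which proves (d). Together with \eqref{eq:alt}, this shows that $T^*$ is the lifespan.

\subsection{Continuation criterion and lifespan}

Assume that $T^*<+\infty$ and that the integral in \eqref{eq:crit} is finite. By Lemma \ref{l:point}, the functions $u$, $\om$ and $\rho$ are bounded on $[0,T^*[\,\times\Omega$. Hence $h\in L^1(0,T^*)$, and $\bt$ is bounded as well. As $\p\rho=-\frac12\rho^3\p\om$, we deduce that $\Lambda_m(V)\leq C(1+\|\p V\|_{L^\infty}^2)$ is integrable on $[0,T^*[\,$. Then \eqref{est:V} contradicts \eqref{eq:alt}. This proves \eqref{eq:crit}.

We turn to \eqref{est:T}. If $V$ solves \eqref{eq:V}, so does $\lambda V(\lambda t,x)$ for $\lambda>0$. This change turns $(T^*,\om_*,\mc E_0)$ into $(T^*/\lambda,\lambda\om_*,\lambda^2\mc E_0)$ and leaves \eqref{est:T} invariant. So we may assume that $\om_*=1$, and then $\mc E_0\geq1$. Define
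\[
y(t):=\mc E_0\,\exp\Big(\int_0^t\Lambda_2(V)\,d\tau\Big)\,\geq\,\max\big\{1,\|V(t)\|_{H^2}^2\big\}\,.
\]
For $t<\min\{1,T^*\}$, Lemma \ref{l:point} gives $\rho^2\leq1+\al_2$, so $K_2\lesssim1$ and $a^2+b^2\lesssim y$. Thus $y'\leq C_0\,y^3$, for some $C_0\geq1$ depending only on $\nu,\al_1,\dots,\al_4$. Integrating, we get $y^{-2}\geq\mc E_0^{-2}-2C_0t$. If we had $T^*\leq1/(4C_0\mc E_0^2)$, then $y$, and hence $\|\p V\|_{L^\infty}$, would be bounded on $[0,T^*[\,$, against \eqref{eq:crit}. The proof of Theorem \ref{t:local} is complete.\qed

\subsection{The blow-up mechanism}

We now prove Theorem \ref{t:blow}, by showing that near a zero of $k_0$ the fluid particles move almost freely. Fix $T<T^*$. By (b) and (c), the function $\p(\s\p^2V)=\s\p^3V+\p\s\,\p^2V$ lies in $L^2([0,T];L^2)$. So $\s\p^2V\in L^2([0,T];L^\infty)$. Since $\p(\s^2\p V)=\bt\rho\,(\s\p^2V+2\,\p\s\,\p V)$, system \eqref{eq:V} gives
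\[
(\p_t+u\p)\bt=\bt\,H_1\,,\qquad(\p_t+u\p)u=\bt\,H_2\,,\qquad H_1,H_2\in L^2([0,T];L^\infty)\,.
\]
Let $X(t,x)$ be the flow of $u\in C([0,T];C^1)$. It is of class $C^1$, with $\p_xX>0$. The functions $u$ and $\bt$ are $H^1$ in $(t,x)$, so we may integrate the two equations along almost every trajectory. We obtain, for almost every $x$ and then for all $x$ by continuity,
\begin{equation}\label{est:flow}
\bt\big(t,X(t,x)\big)\leq C_T\,\bt_0(x)\,,\qquad\big|u\big(t,X(t,x)\big)-u_0(x)\big|\leq C_T\,\bt_0(x)\qquad(t\leq T)\,,
\end{equation}
where $C_T$ depends on the solution. Integrating once more, $|X(t,x)-x-t\,u_0(x)|\leq T\,C_T\,\bt_0(x)$.

The function $\bt_0$ is $C^1$, non-negative and zero at $x_0$, so $\bt_0(x)=o(|x-x_0|)$. Consequently
\[
X(t,x_0)=x_0+t\,u_0(x_0)\,,\quad\ \p_xX(t,x_0)=1-t/t_0\,,\quad\ \p u\big(t,X(t,x_0)\big)\,\p_xX(t,x_0)=-1/t_0\,.
\]
As $\p_xX>0$, we must have $T<t_0$. Hence $T^*\leq t_0$, and the formula for $\p_xu$ follows.\qed

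\appendix
\section{Appendix: the lifespan bound depends on $\om_*$}\label{app}

This appendix is not used in the proofs above. It rests on the fact that a solution of a porous medium equation cannot keep a zero for long.

\begin{prop}
For $0<\veps\leq1$, take the datum $\big(0,\,\veps,\,(1-\cos x)^2\big)$. Then $\mc E_0$ is bounded independently of $\veps$, whereas $\min\{1,T^*\}\leq C\veps$, with $C$ independent of $\veps$.
\end{prop}

\begin{proof}
The first claim is clear. By Lemma \ref{l:point}, $u\equiv0$ and $\om\leq\veps$. By \eqref{est:flow}, $k(t,0)=0$ for all $t<T^*$. Let $t<\min\{1,T^*\}$. From $\frac d{dt}\int k\,dx=-\int k\,\om\,dx\geq-\int k\,dx$, we get $\max_xk(t,x)\geq c_1>0$, with $c_1$ independent of $\veps$. Since $k(t,\cdot)$ has a zero, $\int|\p k^{3/2}|^2\,dx\geq c_1^3/(2\pi)$. Therefore
\[
\frac12\,\frac d{dt}\int_\Omega k^2\,dx\,\leq\,-\,\frac{\al_3}\veps\int_\Omega k\,|\p k|^2\,dx\,=\,-\,\frac{4\al_3}{9\,\veps}\int_\Omega|\p k^{3/2}|^2\,dx\,\leq\,-\,\frac{2\,\al_3\,c_1^3}{9\pi\,\veps}\,.
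\]
As $\int k^2\,dx$ stays non-negative, this forces $t\leq C\veps$.
\end{proof}

So $T^*$ has no positive lower bound depending only on an upper bound for $\mc E_0$ and on $\nu,\al_1,\dots,\al_4$.

\end{document}
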